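\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\SQ}{\mathrm{SQ}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\steep}{\mathrm{steep}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Minimum-Cost and Length-Constrained Flows\\ in Almost-Optimal Distributed Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimum-cost flow is the basic problem of routing under bandwidths and latencies together. In undirected networks, almost-optimal CONGEST algorithms are known when only bandwidths or only latencies matter. With both present, the known bounds are at least linear in the number of nodes $n$, or polynomial in a bound $h$ on the length of flow paths.

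We give a randomized algorithm for $(1+\eps)$-approximate minimum-cost flow in undirected networks of hop-diameter $D$ that takes $(\sqrt n+D)\cdot n^{o(1)}\cdot\poly(1/\eps)$ CONGEST rounds. When the topology is known, $\sqrt n+D$ can be replaced by the shortcut quality of the network, which is a lower bound on every network. Both bounds are optimal up to $n^{o(1)}$ for constant $\eps$. Our flows come with potentials that satisfy approximate complementary slackness on every edge.

As applications, we compute length-constrained flows with certifying moving cuts in the same number of rounds, with no dependence on $h$, at the price of a constant slack in length. We also compute high-accuracy $p$-norm flows for every fixed $1<p<\infty$.
\end{abstract}

\section{Introduction}

Each link of a network has a bandwidth and a latency, and a good routing has to respect both. Distributed algorithms handle either one alone very well. Consider an undirected network with $n$ nodes and hop-diameter $D$. Maximum flow, which ignores latencies, can be approximated in $(\sqrt n+D)n^{o(1)}$ CONGEST rounds \cite{GKK}. Transshipment, which ignores bandwidths, can be approximated in $\Ot(\sqrt n+D)$ rounds \cite{RGH,ZGY}. Both results almost match an $\tilde\Omega(\sqrt n+D)$ lower bound \cite{DHK}. This suggests the following question.
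\begin{quote}\centering\itshape
Can a network optimize for bandwidth and latency together as quickly as it can optimize for one of them?
\end{quote}
The classical way to combine the two is to charge for total latency.
\begin{quote}
\textbf{Minimum-Cost Flow}: Given a graph with capacities $U$, lengths $\ell$ and a demand $b$, find a flow $f$ routing $b$ with $|f_e|\le U_e$ that minimizes $\sum_e\ell_e|f_e|$.
\end{quote}
The best published CONGEST bound that we know for general capacities is $n^{1/2+o(1)}(\sqrt n+D)$ \cite{dV}, following \cite{FGL}. That algorithm is exact and works for directed graphs, but it needs at least $n$ rounds on every network. A second way to combine the two is to bound the latency of each path.
\begin{quote}
\textbf{Length-Constrained Flow}: Given also vertex sets $S,T$ and a bound $h$, send as much flow as possible from $S$ to $T$ along paths of length at most $h$.
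\end{quote}
Haeupler, Hershkowitz and Saranurak \cite{HHS} gave a $(1-\eps)$-approximation, even for directed graphs, in $\Ot(h^{17}/\eps^9)$ rounds, and asked for a better dependence on $h$. Since $h$ is measured in units of latency, it can be far larger than $n$. In the shared-memory parallel model the dependence on $h$ has since been removed for undirected graphs using flow shortcuts \cite{HHL,HJL}, and this gives approximate minimum-cost flow in $n^{o(1)}$ depth. Those algorithms embed shortcut edges along long, heavily overlapping paths, and we do not know how to simulate them quickly in CONGEST.

\subsection{Our Contributions}

We answer the question affirmatively for undirected networks, up to $n^{o(1)}$ factors. In this section all numbers are bounded by $\poly(n)$.

\subsubsection{Algorithms for Minimum-Cost Flow}

We compute a flow that routes $b$, exceeds no capacity by more than a factor $1+\eps$, and costs at most $(1+\eps)\OPT$. Up to a factor $n^{o(1)}\poly(1/\eps)$, the number of rounds is:
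\begin{enumerate}
\item $\sqrt n+D$ in CONGEST;
\item $\SQ(G)$ when the nodes know the topology, but not the capacities, lengths or demand;
\item $\poly(\SQ(G))$ in CONGEST.
\end{enumerate}
Here $\SQ(G)$ is the shortcut quality of the network \cite{GH,HWZ}. The first bound matches \cite{DHK} and the second matches a lower bound that holds on \emph{every} network \cite{HWZ}. By the third, networks of subpolynomial shortcut quality need only $n^{o(1)}$ rounds. See Section~\ref{sec:mincost}.

\subsubsection{Applications of our Flow Algorithms}

The following results have the same round bounds.

\paragraph{Length-Constrained Flows.} For any $\beta>1$, we compute a flow with paths of length at most $\beta h$. We also compute a moving cut certifying that its value is at least $1-1/\beta-\eps$ times that of the best $h$-length flow, up to an additive $1/\poly(n)$. The number of rounds does not depend on $h$. See Section~\ref{sec:lc}.

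\paragraph{High-Accuracy $p$-Norm Flows.} For every fixed $1<p<\infty$ we compute weighted $p$-norm flows to relative error $1/\poly(n)$. The case $p=2$ is Laplacian solving, for which these bounds are due to \cite{FGL,ALH}. See Section~\ref{sec:pnorm}.

\section{Notation and Conventions}

\paragraph{Graphs and Flows.} The input is a connected undirected graph $G=(V,E)$ with capacities $U_e\ge1$ and lengths $\ell_e\ge1$. It is the communication network, except that we allow polylogarithmically many parallel edges per link. Orient the edges arbitrarily and let $B$ be the incidence matrix. A flow $f\in\R^E$ \emph{routes} the net outflows $Bf$. For $\pi\in\R^V$, the vector $\nabla\pi:=B^\top\pi$ gives the drop of $\pi$ along each edge.

Absolute values and inequalities are entrywise, $x_+:=\max(x,0)$, and $\|x\|_w:=\sum_iw_i|x_i|$. Thus the cost of $f$ is $\|f\|_\ell$. We write $r(S):=\sum_{v\in S}r_v$, and $c(\partial S)$ for the total of $c$ over the edges with exactly one end in $S$.

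\paragraph{Parameters.} Let $N$ be an upper bound on $n$, $|E|$, all input numbers and the inverses of all error parameters. We assume that $N$ exceeds a large constant and that $N\le\poly(n)$. Put
\[K:=2^{\lceil\log^{4/5}N\rceil}=n^{o(1)}.\]
The notation $\Ot$ hides $\poly(\log N)$ factors, and $\Oh$ hides $K^{O(1)}$ factors. ``With high probability'' (w.h.p.) means with probability $1-N^{-C}$ for any desired constant $C$. An execution \emph{succeeds} if all of its high-probability events occur. When we bound the expectation of a nonnegative quantity, unsuccessful executions count as $0$. As is customary, we describe our algorithms over the reals. Each step tolerates additive error $N^{-C}$, so numbers can be stored with $\Ot(1)$ bits.

\paragraph{Distributed Models.} In a CONGEST round each node sends $O(\log n)$ bits over each link. Nodes initially know the data of their incident edges, and finally know the flow on them.

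A \emph{virtual graph} is a multigraph with $\Ot(1)$ vertices hosted at each node and $\Ot(1)$ edges hosted at each link, where each edge joins vertices hosted at the two ends of its link. We work in the minor-aggregation model \cite{ZGY,GZ} on virtual graphs. In one \emph{aggregation round}, an arbitrary set of edges is contracted. Each resulting supervertex computes a sum or minimum of $\Ot(1)$-bit values held by its members. Each edge then sees the results at its two ends and contributes values to a second such aggregate at each end. In particular, we can run algorithms on minors and compute global sums.

\section{Fair Flows and Main Result}

We solve a version of minimum-cost flow that is always feasible: demand may be left unmet at $v$ for a \emph{penalty} of $\Lambda_v$ per unit. Our guarantee is an edge-by-edge relaxation of complementary slackness. It extends the fair cuts of \cite{LNPS} and the smooth distance estimates of \cite{RHM}.

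\begin{definition}[Fair Flow]\label{def:fair}
A flow $f$, potentials $\pi$ and unmet demands $s$ are \emph{$\eps$-fair} if the following hold for every edge $e$ and vertex $v$.
\begin{enumerate}
\item \textbf{Capacity:} $|f_e|\le(1+\eps)U_e$.
\item \textbf{Downhill:} if $f_e\neq0$ then $\sgn(f_e)\nabla\pi_e\ge(1-\eps)\ell_e$.
\item \textbf{Saturation:} if $|\nabla\pi_e|>(1+\eps)\ell_e$ then $\sgn(\nabla\pi_e)f_e\ge(1-\eps)U_e$.
\item \textbf{Penalty:} $|\pi_v|\le(1+\eps)\Lambda_v$, and if $s_v\ne0$ then $\sgn(s_v)\pi_v\ge(1-\eps)\Lambda_v$.
\end{enumerate}
\end{definition}

A fair flow is acyclic, and the length of each of its directed paths is at most $1/(1-\eps)$ times the drop of $\pi$ along the path.

\begin{theorem}\label{thm:main}
Given $G$, a vector $b\in\R^V$, penalties $\Lambda_v\in[\Lambda,2\Lambda]$ with $\Lambda\ge1$, and $\eps,\tau\in(0,\frac12]$, one can w.h.p.\ compute an $\eps$-fair triple $(f,\pi,s)$ with $\|b-Bf-s\|_1\le\tau$ in $\Oh(\poly(1/\eps))$ aggregation rounds. Hence it can be computed in:
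\begin{enumerate}
\item $(\sqrt n+D)\cdot n^{o(1)}\poly(1/\eps)$ CONGEST rounds;
\item $\SQ(G)\cdot n^{o(1)}\poly(1/\eps)$ CONGEST rounds if the topology is known;
\item $\poly(\SQ(G))\cdot n^{o(1)}\poly(1/\eps)$ CONGEST rounds.
\end{enumerate}
\end{theorem}

\section{Technical Highlights, Intuition and Overview of Approach}

Following Sherman \cite{She}, we build a linear map that crudely measures how hard a demand is to route, and then use it to precondition a first-order method. We call this map an \emph{estimator}. Three ideas make the plan work with capacities and lengths together.

\paragraph{Lifts.} Suppose that, for a length scale $h$, we could delete each edge with probability about $\ell_e/h$ so that every flow in the remaining graph can be rerouted in $G$ along paths of length $\Oh(h)$. Then lengths could be ignored in the remaining graph, and its ordinary cuts would serve as an estimator at scale $h$. Related random deletions appear in hop-constrained oblivious routing \cite{GHZ}. We need a guarantee for all flows at once, so we delete edges \emph{fractionally}. We compute $\Ot(1)$ potentials, threshold all of them at a common value $\vartheta\in(0,1)$, and make one copy of each vertex for each pattern of bits that it can receive. The resulting \emph{lift} is a virtual graph.

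\paragraph{Mixing Without Path Decompositions.} The potentials come from a length-constrained cut-matching process, in the spirit of \cite{KRV,KKOV,HRG}. Such a process normally decomposes each flow into paths, which we cannot afford. Instead, each vertex picks one outgoing flow edge at random, as in the transshipment rounding of \cite{ZGY}. A fair flow is acyclic, so these choices form a forest, and one aggregation round gives every source a partner. The resulting paths can be badly congested, but their \emph{expected} load is small. We show that $O(\log N)$ independent repetitions turn this into a guarantee for all demands.

\paragraph{Fair Flows from Estimators.} An estimator splits into a part bounded in $\ell_\infty$ and a part bounded in $\ell_1$. We show that plain primal-dual mirror descent converges quickly for such matrices. Running it $O(\log N)$ times on slightly perturbed costs then gives fairness on every edge.

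\paragraph{Summary of Our Algorithm.} Section~\ref{sec:hier} handles capacities alone. Section~\ref{sec:solver} turns an estimator into fair flows, Section~\ref{sec:mix} turns fair flows into potentials, and Section~\ref{sec:lift} turns potentials into an estimator for twice the penalty. The quality of the new estimator does not depend on that of the old one, so nothing accumulates as the penalty doubles. A similar induction on scales is used for shortest paths in \cite{RGH}.

\section{Preliminaries}

We review some known tools. Capacities and lengths in this section and the next lie in $[N^{-O(1)},N^{O(1)}]$.

\subsection{Aggregation Rounds}

\begin{theorem}[\cite{GH,ZGY,ALH}]\label{thm:sim}
An aggregation round on a virtual graph can be simulated w.h.p.\ in $\Ot(\sqrt n+D)$ CONGEST rounds, in $\Ot(\SQ(G))$ rounds if the topology is known, and in $\poly(\SQ(G))n^{o(1)}$ rounds in general.
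\end{theorem}

Indeed, an aggregation round reduces to $\Ot(1)$ aggregations over disjoint connected sets of the virtual graph \cite{GH,ZGY}. These sets project to connected sets of the network, with each node in $\Ot(1)$ of them. This is the congested part-wise aggregation problem, for which \cite{ALH} proves the last two bounds, building on \cite{HWZ,HRG}. For the first bound, each set with at most $\sqrt n$ nodes aggregates internally, and the $\Ot(\sqrt n)$ other sets are pipelined over a BFS tree.

We also use that, in $\Ot(1)$ aggregation rounds, one can compute a spanning forest, root a given forest, and compute its subtree sums, its ancestor sums and the capacities of all its fundamental cuts \cite{GZ}.

\subsection{Low-Stretch Trees and Sparsifiers}

We recall the proofs of the next two lemmas to show that they work in our model.

\begin{lemma}[\cite{AKPW}]\label{lem:lsst}
There is $\sigma=2^{O(\sqrt{\log N\log\log N})}$ with the following property. Given a connected graph with lengths $y$ and weights $w$, in $\Oh(1)$ aggregation rounds one can w.h.p.\ compute a spanning tree and numbers $\str_e$ with $\sum_ew_e\str_e\le\sigma\sum_ew_e$, such that the ends of each edge $e$ are at tree distance at most $\str_e\cdot y_e$.
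\end{lemma}
\begin{proof}
Scale so that $y\ge1$. Let $\beta=2^{-\sqrt{\log N\log\log N}}$ and $Z=C\beta^{-1}\log N$ for a large constant $C$. In step $j=0,1,\dots$, contract the current forest and cluster the edges with $y_e\le Z^j$ by exponential shifts \cite{MPX}. This takes $O(Z)$ rounds, separates the ends of each such edge with probability at most $\beta$, and w.h.p.\ gives BFS trees of at most $Z/8$ hops, which we add to the forest. By induction, trees have diameter at most $Z^{j+1}$ after step $j$.

If an edge has its ends joined $t$ steps after it first takes part, set $\str_e=Z^{t+2}$. This has probability at most $\beta^t$, and w.h.p.\ $t=O(\log N/\log\beta^{-1})$. So $\E\,\str_e\le Z^2\sum_t(C\log N)^t\le\sigma/2$. Keep the best of $O(\log N)$ runs.
\end{proof}

\begin{lemma}[\cite{KX}]\label{lem:sparse}
Given a connected graph with $n'$ vertices and capacities $c$, in $\Oh(1)$ aggregation rounds one can w.h.p.\ compute $c'\ge0$, supported on $\Ot(\sigma n')$ edges, with $\E c'\le2c$ and $c(\partial S)\le c'(\partial S)\le4c(\partial S)$ for all $S$.
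\end{lemma}
\begin{proof}
Let $m'$ be the number of edges and $t=\sigma\log^5N$. If $m'>4tn'$, peel off $t$ spanning forests in turn, using Lemma~\ref{lem:lsst} with $y=1/c$ and $w=1$. Each remaining edge has $t$ edge-disjoint paths between its ends. So its leverage score is at most $t^{-2}\sum_j\str^{(j)}_e$, and these bounds sum to at most $\sigma m'/t$.

Keep the forests. Keep each other edge independently with probability $p_e$ equal to $C\log^3N$ times its bound (or $1$ if that is smaller), and give it capacity $c_e/p_e$. W.h.p.\ at most $3m'/4$ edges remain, and every cut is preserved within $1\pm1/(C'\log N)$, where $C'$ grows with $C$ \cite{SS,Tro}. Repeat $O(\log N)$ times and double all capacities.
\end{proof}

\section{Random Cut Hierarchies}\label{sec:hier}

In this section we ignore lengths. We adapt Madry's $j$-trees \cite{Mad}, which were first used distributedly in \cite{GKK}, to get a shallow family of cuts that bounds how much of a demand cannot be routed.

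\begin{lemma}\label{lem:hier}
Given a virtual graph with capacities $c$, in $\Oh(1)$ aggregation rounds one can w.h.p.\ compute a laminar family $\mathcal T$ of vertex sets and numbers $a_S\ge c(\partial S)$ with the following properties.
\begin{enumerate}
\item \textbf{Shallow:} Each vertex is in $\Oh(1)$ sets. The maps $r\mapsto(r(S))_{S\in\mathcal T}$ and $y\mapsto\sum_Sy_S\mathbf 1_S$ take $\Oh(1)$ aggregation rounds.
\item \textbf{Routing:} There is a random vector $X\ge0$ with $\E X\le\Oh(c)$ such that, for all $r$ and $\delta>0$, some flow $f$ with $|f|\le\delta X$ has $\|r-Bf\|_1\le2\sum_{S\in\mathcal T}(|r(S)|-\delta a_S)_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat components separately. Each component belongs to $\mathcal T$, with $a_S=0$. While it has $n'>1$ vertices, we perform the following \emph{level}.

\emph{Choosing a tree.} Compute $c'$ by Lemma~\ref{lem:sparse} and let $m'$ be the size of its support. For an edge $e$ of a spanning tree, let $\rho_e$ be the $c'$-capacity of its fundamental cut divided by $c'_e$. Call $e$ \emph{heavy} if $\rho_e>K$ and \emph{light} otherwise. Start with $w=1$ and repeat the following $\lceil K/\sigma\rceil$ times. Compute a tree by Lemma~\ref{lem:lsst} with $y_e=w_e/c'_e$, and multiply $w_e$ by $1+\rho_e/K$ on its light edges.

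In each iteration, $\sum_{e\text{ in tree}}w_e\rho_e$ equals the $c'$-weighted sum of the tree distances of all edges, which is at most $\sigma\sum_ew_e$. So $\sum_ew_e=O(m')$ throughout, and each tree has $O(\sigma m'/K)$ heavy edges. Since $1+x\ge2^x$ on $[0,1]$, the sum of $\rho_e$ over the iterations in which $e$ is a light tree edge is $O(K\log N)$. Pick one of the trees uniformly. Then $\E[\rho_e\cdot\mathbf 1(e\text{ is a light tree edge})]=O(\sigma\log N)$.

\emph{Cutting it into a forest.} Root the tree. Call the following vertices \emph{portals}: the root, the ends of heavy edges, and the vertices whose depth lies in the least populated residue class modulo $K$. Close the portals under lowest common ancestors, using subtree sums. There are at most $\max(1,n'/\sqrt K)$ portals.

The paths from each portal up to the next one are internally disjoint. Delete from each such path an edge with the smallest fundamental cut. The result is a forest $F$ with one portal in each tree, which we make its root. It has no heavy edge and has depth at most $2K$. For $e\in F$, let $S_e$ be the subtree below $e$. The only tree edges leaving $S_e$ are $e$ and possibly the edge deleted from the path containing $e$. Hence $c'(\partial S_e)\le2\rho_ec'_e$.

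Add each $S_e$, as a set of original vertices, to $\mathcal T$ with $a_{S_e}=c'(\partial S_e)$. Contract $F$ and continue with capacities $c'$. There are $O(\log^{1/5}N)$ levels. Sparsifying never decreases a cut, so $a_S\ge c(\partial S)$. Property 1 follows from subtree and ancestor sums in each forest.

\emph{Routing.} First suppose that $|r(S)|\le\delta a_S$ for all $S\in\mathcal T$. By induction on the levels, the contracted demand has a routing $g$ with $|g|\le\delta X'$, where $\E[X'\mid c',F]\le\beta c'$ for some $\beta$. Extend $g$ to a routing of $r$ using $F$. An edge $e\in F$ then carries at most $\delta(a_{S_e}+X'(\partial S_e))$. This defines $X$ on $F$, and we put $X=X'$ elsewhere. We get $\E X\le O(\sigma\log N)(1+\beta)c$. Over all levels the factor is $(\sigma\log N)^{O(\log^{1/5}N)}\le K$.

For general $r$, view $\mathcal T$ as a tree with the vertices as leaves and one extra root. Send $r(S)$ up the edge above each $S$, and decompose this flow into paths without cancellation. For each $S$ in turn, discard paths through the edge above $S$ until it carries at most $\delta a_S$. This discards a total value of at most $\sum_S(|r(S)|-\delta a_S)_+$. Each discarded unit changes the demand by at most $2$ in $\ell_1$, and the remaining demand falls under the first case.
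\end{proof}

\section{Fair Flows from Estimators}\label{sec:solver}

In this section we define estimators and show that they yield fair flows.

\begin{definition}[Estimator]\label{def:est}
An \emph{$\alpha$-estimator for penalty $\Lambda$} is a matrix $R$ with $N^{O(1)}$ rows and with columns indexed by $V$, together with a threshold $a_j\ge0$ and a price $\kappa_j>0$ for each row $j$. Its \emph{excess} is
\[\ex_\delta(r):=\sum_j\kappa_j\big(|(Rr)_j|-\delta a_j\big)_+.\]
We require:
\begin{enumerate}
\item \textbf{Boundedness:} $|R|^\top\kappa\le\alpha\Lambda\mathbf 1$, and $RB=M^U+M^\ell$ where $|M^U|U\le a$ and $|M^\ell|^\top\kappa\le\alpha\ell$.
\item \textbf{Routing:} For all $r\in\R^V$ and $\delta>0$, some flow $f$ has $|f|\le\alpha\delta U$ and $\|f\|_\ell+\Lambda\|r-Bf\|_1\le\alpha\,\ex_\delta(r)$.
\end{enumerate}
It is \emph{stored} if all its numbers are at most $N^{O(1)}$, each node or link holds $\Oh(1)$ rows, and products with $R$ and $R^\top$ take $\Oh(1)$ aggregation rounds.
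\end{definition}

For $t\ge1$, an $\alpha$-estimator for penalty $\Lambda$ is also a $t\alpha$-estimator for penalty $t\Lambda$.

\begin{lemma}\label{lem:solver}
Given a stored $\alpha$-estimator for penalty $\Lambda$, the triple of Theorem~\ref{thm:main} can be computed deterministically in $\Oh(\poly(\alpha/\eps))$ aggregation rounds.
\end{lemma}

To treat penalties like edges, give each vertex $v$ a \emph{ground edge} with incidence vector $\mathbf 1_v$, length $\Lambda_v$ and a capacity $U^*=N^{O(1)}$ chosen below. Let $\bar B=[B\ I]$, and add the ground columns of $M:=R\bar B$ to $M^\ell$. After doubling $\alpha$, we still have $|M^\ell|^\top\kappa\le\alpha\ell$. The routing property now gives an $x$ with $\bar Bx=r$, $\|x\|_\ell\le\alpha\,\ex_\delta(r)$, and $|x_e|\le\alpha\delta U_e$ on $E$.

\subsection{Mirror Descent}

\begin{lemma}\label{lem:md}
Let $\delta,\xi\in[N^{-O(1)},\frac12]$. Let $c(x)=\sum_ec_e(x_e)$, where each $c_e$ is closed and convex, $c_e(0)=0$, $c_e(x)\ge\delta\ell_e|x|$, and $c_e(x)=\infty$ for $|x|>3U_e$. Suppose we are given $r$ and $\Phi\ge N^{-O(1)}$ such that some $x^*$ has $\bar Bx^*=r$ and $c(x^*)\le\Phi$. In $\Oh(\poly(\alpha/\delta\xi))$ aggregation rounds one can compute $\bar x$ and $\pi$ such that:
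\begin{enumerate}
\item $c(\bar x)-c(x)-\ip{\bar B^\top\pi,\bar x-x}\le\xi\Phi$ for all $x$;
\item $r-\bar B\bar x=\bar Bx'$ for some $x'$ with $\|x'\|_\ell\le\xi\Phi$ and $|x'_e|\le\delta U_e$ on $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P=2\alpha/\xi$, $\beta=P\alpha$, $\delta'=\delta/2\alpha$, $\zeta=\xi/6$ and $\eta=\zeta\delta'/4\beta^2$. Let $y$ range over the box $|y|\le P\kappa$, put $\theta(y)=\delta'\|y\|_a$, and define
\[\mathcal L(x,y)=c(x)+\ip{y,R(r-\bar Bx)}-\theta(y).\]
For $y$ in the box, $|\ip{y,M^\ell x}|\le\beta\|x\|_\ell$.

Let $d$ be the Bregman divergence of $(|x|+\nu)\ln(1+|x|/\nu)-|x|$, for a small $\nu=N^{-O(1)}$. The second derivative of this function is $1/(|x|+\nu)$. So $d(x',x)\ge(x'-x)^2/(2(|x|+|x'|+\nu))$, and $d(x,0)\le O(\log N)|x|$ for $|x|\le N^{O(1)}$. Let $d_\ell$ and $d_a$ be the coordinatewise sums of $d$ weighted by $\ell$ and by $a$. Starting from $x_0=0$ and $y_0=0$, we take $T$ alternating steps as in \cite{CP}:
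\[x_{t+1}=\arg\min_x\ \mathcal L(x,y_t)+\tfrac1\eta d_\ell(x,x_t),\qquad y_{t+1}=\arg\max_y\ \mathcal L(x_{t+1},y)-\tfrac1\eta d_a(y,y_t).\]
Each step is one matrix product followed by a separate one-dimensional problem in each coordinate.

Let $\mathcal D=\sum_t(d_\ell(x_{t+1},x_t)+d_a(y_{t+1},y_t))$. Summing the three-point inequalities of the steps gives, for all $x$ and $y$,
\[\sum_{t=0}^{T-1}\big(\mathcal L(x_{t+1},y)-\mathcal L(x,y_t)\big)\le\frac{d_\ell(x,0)+d_a(y,0)-\mathcal D}{\eta}-\theta(y_T)+\sum_{t=0}^{T-1}\ip{y_{t+1}-y_t,M(x^*-x_{t+1})}.\]
We bound the last sum in two parts. As $|x^*-x_{t+1}|\le6U$, the $M^U$ part of each term is at most $6\|y_{t+1}-y_t\|_a$. By summation by parts, the $M^\ell$ part of the sum equals
\[\ip{y_T,M^\ell(x^*-x_T)}+\sum_t\ip{y_t,M^\ell(x_{t+1}-x_t)}\le\beta\|x^*\|_\ell+2\beta\sum_t\|x_{t+1}-x_t\|_\ell.\]
Now $6\le2\beta$, and by AM--GM, $2\beta|x'-x|\le d(x',x)/\eta+2\beta^2\eta(|x|+|x'|+\nu)$. So for small enough $\nu$ the last sum is at most
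\[\mathcal D/\eta+\zeta\sum_{t=1}^T\big(c(x_t)+\theta(y_t)\big)+\zeta T\Phi+\beta\Phi/\delta.\]
Take $T=\Ot(\poly(\alpha/\delta\xi))$ so large that $\beta/\delta\le\zeta T$ and $d_\ell(x,0)+d_a(y,0)\le\eta\zeta T(c(x)+\theta(y))$. Let $\bar x=\frac1T\sum_{t=1}^Tx_t$ and $\bar y=\frac1T\sum_{t=0}^{T-1}y_t$. By convexity, for all $x$ and $y$,
\begin{equation}\label{eq:gap}
(1-\zeta)\big(c(\bar x)+\theta(\bar y)\big)+\ip{y,R(r-\bar B\bar x)}\le(1+\zeta)\big(c(x)+\theta(y)\big)+\ip{\bar y,R(r-\bar Bx)}+2\zeta\Phi.
\end{equation}

Taking $x=x^*$ and maximizing over $y$ gives $P\cdot\ex_{2\delta'}(r-\bar B\bar x)\le2\Phi$. The routing property then gives claim 2. Taking $x=x^*$ and $y=0$ gives $c(\bar x)+\theta(\bar y)\le2\Phi$. Using this in \eqref{eq:gap} with $y=\bar y$ gives
\[(1+\zeta)\big(c(\bar x)-c(x)\big)-\ip{M^\top\bar y,\bar x-x}\le6\zeta\Phi.\]
This is claim 1 for $\pi=R^\top\bar y/(1+\zeta)$.
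\end{proof}

\subsection{From Small Gap to Fairness}

\begin{proof}[Proof of Lemma~\ref{lem:solver}]
Fix an edge, possibly a ground edge, and drop its subscript. For $\gamma\le\frac12$ and $|z|\le(1+\gamma)U$, let $J_\gamma(z)$ be the set of drops $g$ for which flow $z$ satisfies conditions 2 and 3 of Definition~\ref{def:fair} with parameter $\gamma$. Explicitly, $J_\gamma(-z)=-J_\gamma(z)$ and
\[J_\gamma(z)=\begin{cases}[-(1+\gamma)\ell,(1+\gamma)\ell]&z=0,\\ [(1-\gamma)\ell,(1+\gamma)\ell]&0<z<(1-\gamma)U,\\ [(1-\gamma)\ell,\infty)&(1-\gamma)U\le z\le(1+\gamma)U.\end{cases}\]
Both endpoints are nondecreasing in $z$. For each $g$, the set $\{z:g\in J_\gamma(z)\}$ is a closed interval that meets $[-U,U]$. Let $D_\gamma(z,g)$ be the distance from $g$ to $J_\gamma(z)$. When $\gamma+\delta\le\frac12$ we have:
\begin{enumerate}
\item[(a)] $J_{\gamma+\delta}(z)\supseteq J_\gamma(z)+[-\delta\ell,\delta\ell]$.
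\item[(b)] If $|z'-z|\le\delta U$ then $D_{\gamma+\delta}(z',g)\le D_\gamma(z,g)+3\ell$.
\end{enumerate}
For (b), note that $J_{\gamma+\delta}(z')$ contains $\ell$ or $-\ell$, and that it contains every point of $J_\gamma(z)$ of magnitude above $\frac32\ell$.

We run $T=\Theta(\log N)$ phases, with $\delta=\eps/4T$ and $\xi=\delta/18$. We maintain $z$, $\pi$ and $\gamma$ such that $g:=\bar B^\top\pi$ lies in $J_\gamma(z)$ on every edge. This state defines the cost
\[c_e(x)=\Big|\int_z^{z+x}\big(\delta\ell+D_{\gamma+\delta}(t,g)\big)\,dt\Big|\]
if $|z+x|\le(1+\gamma+\delta)U$, and $c_e(x)=\infty$ otherwise. The integrand is nondecreasing as $t$ moves away from $z$, so $c_e$ satisfies the hypotheses of Lemma~\ref{lem:md}. Moreover, $g+c_e'(t-z)$ is the point of $J_{\gamma+\delta}(t)$ nearest to $g$, shifted by $\pm\delta\ell$. By (a), for almost every $t$ in the domain,
\begin{equation}\label{eq:slope}
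g+c_e'(t-z)\in J_{\gamma+2\delta}(t).
\end{equation}
Our invariant is that some $x^*$ has $\bar Bx^*=b-\bar Bz$ and $c(x^*)\le\Phi$. Initially $z$, $\pi$ and $\gamma$ are zero and $\Phi=\Phi_0:=2\Lambda\|b\|_1+1$, as witnessed by putting $b$ on the ground edges. We choose $U^*=4(\Phi_0+\sum_{e\in E}U_e)/\delta$.

In a phase, Lemma~\ref{lem:md} gives $\bar x$ and $\pi'$, and shows that $x'$ exists. The bound $|x'|\le\delta U$ holds on ground edges too, since $\|x'\|_\ell\le\Phi_0$. Put $\pi^+=\pi+\pi'$, $g^+=\bar B^\top\pi^+$, $\gamma^+=\gamma+3\delta$ and $w=z+\bar x$. On each edge, let $z^+$ be the point nearest to $w$ with $g^+\in J_{\gamma^+}(z^+)$. It lies between $w$ and a point of $[-U,U]$, so $c_e(z^+-z)$ is finite. We claim that the new state satisfies the invariant with $\Phi/2$.

Let $V_e=|\int_{z^+}^wD_{\gamma+2\delta}(t,g^+)\,dt|$. Say $w>z^+$; the other case is symmetric. For $t\in(z^+,w)$, the interval $J_{\gamma+3\delta}(t)$ lies above $g^+$. So (a) gives $V_e\ge\delta\ell|w-z^+|$, and \eqref{eq:slope} gives
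\[V_e\le c_e(w-z)-c_e(z^+-z)-(g^+-g)(w-z^+).\]
Claim 1 of Lemma~\ref{lem:md} with $x=z^+-z$ now shows that $\sum_eV_e\le\xi\Phi$.

The new residual $b-\bar Bz^+$ is routed by $w-z^++x'$. Its new cost on $e$ is an integral from $z^+$ to $w+x'$, which we split at $z^++x'$. By (b), the first part is at most $4\ell|x'|$. Shifting by $x'$ and using (b) again, the second part is at most $V_e+4\ell|w-z^+|$. The total is at most $(5+4/\delta)\xi\Phi\le\Phi/2$, as claimed.

After $T$ phases, $\gamma\le\eps$ and $\|b-\bar Bz\|_1\le2\Phi/\delta\le\tau$. Let $f$ and $s$ be the restrictions of $z$ to $E$ and to the ground edges. Since $|s_v|\le|b_v|+|(Bf)_v|+\tau<U^*/2$, no ground edge is saturated. This gives condition 4 of Definition~\ref{def:fair}.
\end{proof}

\section{Mixing Without Path Decompositions}\label{sec:mix}

In this section we use fair flows to find a few potentials such that any two terminals that they do not separate can be joined cheaply.

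Fix an even integer $H\le N^{O(1)}$, and assume that we have a stored $\Oh(1)$-estimator for penalty $H$. An \emph{$H$-potential} is a map $\psi:V\to\{0,\frac1H,\dots,1\}$. An edge is \emph{steep} for $\psi$ if $|\nabla\psi_e|>3\ell_e/H$, and $\steep(\psi)$ is the sum of $U_e|\nabla\psi_e|$ over the steep edges. Fix vertex weights $A\ge0$ whose nonzero values lie in $[N^{-O(1)},N^{O(1)}]$. The vertices with $A_v>0$ are the \emph{terminals}.

\begin{lemma}\label{lem:mix}
In $\Oh(1)$ aggregation rounds one can w.h.p.\ compute a set $\Psi$ of $O(\log^2N)$ $H$-potentials and a set $Y$ of terminals with the following properties.
\begin{enumerate}
\item \textbf{Small Cut:} $A(Y)+\sum_{\psi\in\Psi}\steep(\psi)\le A(V)/2K$.
\item \textbf{Short Connections:} There are random vectors $x_v\in\R^E_{\ge0}$ with $\E\sum_vA_vx_v\le K^2U$ such that the following holds for all terminals $v,w\notin Y$. Either $\{\psi(v),\psi(w)\}=\{0,1\}$ for some $\psi\in\Psi$, or there is a unit flow $f$ from $v$ to $w$ with $|f|\le x_v+x_w$ and $\|f\|_\ell\le K^2H$.
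\end{enumerate}
\end{lemma}

The quality of the estimator affects only the number of rounds here.

\subsection{Cutmatches with Random Partners}

The next lemma is a variant of the cutmatches of \cite{HHS} in which the matching is only sampled. For disjoint sets of terminals $S$ and $T$, the \emph{defect} of $\psi$ is
\[A(\{v\in S:\psi(v)<1\})+A(\{v\in T:\psi(v)>0\})+\steep(\psi).\]

\begin{lemma}\label{lem:cutmatch}
Given $S$, $T$ and $\tau=N^{-O(1)}$, in $\Oh(1)$ aggregation rounds one can compute an $H$-potential $\psi$ and then sample a partner $w(v)$ for each terminal $v$, such that:
\begin{enumerate}
\item The matrix $m_{vw}:=A_v\Pr[w(v)=w]$ is symmetric. Either $w(v)=v$, or one of $v,w(v)$ is in $S$ and the other is in $T$.
\item Each $v$ is joined to $w(v)$ by a path $P_v$ of length at most $3H$, and $\E\sum_vA_v\mathbf 1_{P_v}\le3U$.
\item The defect of $\psi$ is at most $4(F+\tau)$, where $F=\sum_{v\in S,w\in T}m_{vw}$.
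\end{enumerate}
Afterwards, all terminals can read a value from their partners in $O(1)$ aggregation rounds.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:solver} with $\eps=0.1$, all penalties $H$, and $b$ equal to $A$ on $S$, $-A$ on $T$ and $0$ elsewhere. Let $\psi$ be $\frac12+\lfloor\pi\rfloor/H$, truncated to $[0,1]$.

The net outflow $Bf$ is the sum of $b$, $-s$ and an error of $\ell_1$-norm at most $\tau$. At each vertex, regard each of these three terms as a separate supply if it is positive, and as a separate demand if it is negative. Let $\theta_v$ be the inflow plus the supplies at $v$, which equals the outflow plus the demands. A \emph{forward walk} at $v$ follows an outgoing flow edge or stops in a demand, each with probability equal to its amount divided by $\theta_v$. Starting such walks from all supplies decomposes $f$ into paths. The path $v_0,\dots,v_k$ from a supply of size $p$ to a demand of size $q$ has value $pq\prod_i|f_{v_iv_{i+1}}|/\prod_i\theta_{v_i}$. By the symmetry of this formula, \emph{backward walks} from the demands give the same decomposition. Call a path \emph{matched} if its supply and its demand both come from $b$.

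Each vertex samples one forward choice and one backward choice, independently. Since $f$ is acyclic, the forward choices form a rooted forest, and following them from any fixed vertex has the law of a forward walk. If the walk from $v\in S$ stops in a demand that comes from $b$, its end is $w(v)$. Partners of $T$ are defined in the same way from the backward forest, and all other terminals have $w(v)=v$. Contracting the forests lets terminals read from their partners. For $v\in S$ and $w\in T$, both $m_{vw}$ and $m_{wv}$ equal the value of the matched paths from $v$ to $w$. This gives claim 1. Claim 2 holds since $|f|\le1.1U$ and paths have length at most $2.2H/0.9$.

Paths that start or end in the error have total value at most $\tau$. All paths go downhill in $\pi$. So a path that ends in a demand from $s$ has $\pi\ge0.9H$, and hence $\psi=1$, throughout. Likewise, a path that starts in a supply from $s$ has $\psi=0$ throughout. Therefore, apart from error paths, the following paths are matched: those from the $b$-supply of a vertex with $\psi<1$, those to the $b$-demand of a vertex with $\psi>0$, and those using an edge with $\nabla\psi_e\ne0$. So each of the first two terms of the defect is at most $F+\tau$. A steep edge has $|\nabla\pi_e|>3\ell_e-1\ge2\ell_e$, so it carries at least $0.9U_e$. As $\psi$ is monotone along each path, $\steep(\psi)\le(F+\tau)/0.9$.
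\end{proof}

\subsection{The Mixing Process}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Each terminal $v$ has a random walk $W_v$, initially trivial, whose endpoint has law $\mu_v$. In each iteration we sample partners and replace all walks simultaneously. With probability $\frac12$ the new $W_v$ is the old one, and otherwise it is $P_v$ followed by the old $W_{w(v)}$. So $\mu_v$ becomes $(\mu_v+\mu_{w(v)})/2$. We never store $\mu_v$. Given a vector $z$, all the values $\ip{\mu_v,z}$ can be computed by replaying these averaging steps.

\emph{Tests.} Let $\Delta_{vw}=\|\mu_v-\mu_w\|_1$. At the start of an iteration we compute $k=O(\log^2N)$ pairs $(S,T)$, called \emph{tests}, such that w.h.p.:
\begin{enumerate}
\item[(i)] any two terminals with $\Delta_{vw}\ge1$ lie on opposite sides of some test;
\item[(ii)] any two terminals on opposite sides of a test have $\Delta_{vw}=\Omega(1/\log N)$.
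\end{enumerate}
We use Cauchy sketches \cite{Ind}. Let $k_0=C\log^2N$. Draw vectors $z^1,\dots,z^{k_0}$ of independent standard Cauchy variables and uniform phases $\vartheta_j\in[0,2\pi)$. Put
\[\phi(v)=k_0^{-1/2}\sum_j\cos(\ip{\mu_v,z^j}+\vartheta_j).\]
Since $\ip{\mu_v-\mu_w,z^j}$ is Cauchy with scale $\Delta_{vw}$, the difference $\phi(v)-\phi(w)$ is a normalized sum of independent, symmetric, bounded variables of variance $1-e^{-\Delta_{vw}}$. If $\Delta_{vw}\ge1$, its magnitude is at least $\frac12$ with constant probability, by Paley--Zygmund. If $\Delta_{vw}\le c/\log N$ for a small constant $c$, its magnitude is below $\frac14$ w.h.p., by Bernstein's inequality. So take $O(\log N)$ independent copies of $\phi$. For each copy and each integer $|i|\le4\sqrt{k_0}+1$, use the test $S=\{\phi\ge(i+1)/4\}$, $T=\{\phi\le i/4\}$.

\emph{An iteration.} Let $\eps_0=1/(2kK)$. Compute the potential of Lemma~\ref{lem:cutmatch} for every test, with $\tau\le\eps_0A(V)/8$. If every defect is at most $\eps_0A(V)$, stop. In that case output these potentials, and let $Y$ consist of the terminals counted in some defect; property 1 holds. Otherwise sample partners for a test with larger defect, which has $F\ge\eps_0A(V)/8$, and update the walks.

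\emph{Number of iterations.} As in \cite{KKOV}, consider the entropy $\sum_vA_v\Ent(\mu_v)\in[0,A(V)\ln n]$. Since $m$ is symmetric with row sums $A$, its expected increase in an iteration is
\[\sum_{v,w}m_{vw}\Big(\Ent\big(\tfrac{\mu_v+\mu_w}2\big)-\tfrac12\Ent(\mu_v)-\tfrac12\Ent(\mu_w)\Big)\ge\frac18\sum_{v,w}m_{vw}\Delta_{vw}^2=\Omega\Big(\frac{\eps_0A(V)}{\log^2N}\Big),\]
by Pinsker's inequality and (ii). Only the law of each single partner is used here. So from any state, the expected number of iterations until we stop or the tests fail is $O(\log^3N/\eps_0)$. Hence w.h.p.\ we stop within $t=\Ot(K)$ iterations.

\emph{Connections.} Let $x_v(e)$ be twice the expected number of times that $W_v$ traverses $e$, given all sampled partners. Since $m$ has column sums $A$, an iteration increases $\sum_vA_vx_v$ by at most $3U$ in expectation. So $\E\sum_vA_vx_v\le3tU\le K^2U$. Each walk has length at most $3tH$.

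Suppose $v,w\notin Y$ and no potential takes the values $0$ and $1$ on them. Then no final test separates them, so $\Delta_{vw}<1$ by (i). Thus $\min(\mu_v,\mu_w)$ has mass above $\frac12$. Normalize it to a distribution. Send one unit from $v$ to this distribution along $W_v$, and from there to $w$ along the reverse of $W_w$. This flow is bounded by $x_v+x_w$ and costs at most $6tH\le K^2H$.
\end{proof}

\section{Computing Estimators}\label{sec:lift}

We now close the loop by building estimators from potentials.

\begin{theorem}\label{thm:est}
There is $\alpha=\Oh(1)$ such that, for every power of two $\Lambda\le N$, a stored $\alpha$-estimator for penalty $\Lambda$ can be computed w.h.p.\ in $\Oh(1)$ aggregation rounds.
\end{theorem}

For $\Lambda=1$, take $R=I$, $a=0$ and $\kappa=1$; this is a $2$-estimator. For the rest of the section, fix $\Lambda\ge2$ and fix stored $\alpha$-estimators for all smaller powers of two. A \emph{scale} is a power of two $h\le\Lambda$. The hidden factors in the quality bounds below do not depend on $\alpha$.

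\subsection{The Lift}

For each scale $h\ge2$, let $H=Kh$. The estimator for penalty $h/2$ is a $2K\alpha$-estimator for penalty $H$, so we may use Lemma~\ref{lem:mix}. Start with $\beta_1(e)=1$. For \emph{levels} $i=1,2,\dots$, apply the lemma to the weights $A_i(v)=\sum_{e\ni v}U_e\beta_i(e)$ to get $\Psi_i$, $Y_i$ and $x_{i,v}$. Then put
\[\beta_{i+1}(e)=\beta_i(e)\cdot\mathbf 1(e\text{ has an end in }Y_i)+\sum_{\psi\in\Psi_i:\ e\text{ steep for }\psi}|\nabla\psi_e|.\]
The small cut property gives $A_{i+1}(V)\le A_i(V)/K$. Nonzero weights are at least $1/H$, so $A_{L+1}=0$ for some $L=O(\log^{1/5}N)$. Over all scales and levels we obtain $Q=\Ot(1)$ potentials.

For $\vartheta\in(0,1)$, give each vertex $v$ the bit $\mathbf 1(\psi(v)>\vartheta)$ for each potential $\psi$. The \emph{lift} $\hat G$ has a copy $\hat v$ of $v$ for each bit pattern that $v$ receives with positive probability when $\vartheta$ is uniform. This probability is the \emph{share} $\omega_{\hat v}$. Likewise, each edge $e$ has a copy $\hat e$ for each pair of patterns that its ends receive with positive probability $\omega_{\hat e}$, joining the corresponding copies of its ends. We give $\hat e$ the capacity $\hat U_{\hat e}=\omega_{\hat e}U_e$.

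Each vertex and edge has at most $2Q+1$ copies, so $\hat G$ is a virtual graph. All shares are multiples of $1/(K\Lambda)$. For an edge $e$ at $v$, the shares of the copies of $e$ at $\hat v$ sum to $\omega_{\hat v}$.

Say that $\hat e$ \emph{flips} $\psi$ if its ends differ in the bit of $\psi$. The copies of $e$ that flip $\psi$ have total share $|\nabla\psi_e|$. Let $\lambda_{\hat e}$ be the largest scale of a potential that $\hat e$ flips and for which $e$ is not steep, or $1$ if there is none. Summing over the copies of $e$,
\begin{equation}\label{eq:stretch}
\sum_{\hat e}\omega_{\hat e}\lambda_{\hat e}\le1+Q\cdot3\ell_e/K\le2\ell_e.
\end{equation}
Let $\hat G_h$ be the spanning subgraph of the edges with $\lambda_{\hat e}<h$. These graphs are nested, and $\hat G_1$ has no edges. The next lemma says that lengths can be ignored in $\hat G_h$. Its first-and-last-edge recursion is the one used for flow shortcuts in \cite{HLSW}.

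\begin{lemma}\label{lem:short}
For each scale $h\ge2$, there are vectors $\chi^h_{\hat e}\in\R^E_{\ge0}$, indexed by the edges of $\hat G_h$, with $\E\sum_{\hat e}\hat U_{\hat e}\chi^h_{\hat e}\le\Oh(U)$ and the following property. For every path $P$ in $\hat G_h$ from a copy of $v$ to a copy of $w$, there is a unit flow $f$ in $G$ from $v$ to $w$ with $|f|\le\sum_{\hat e\in P}\chi^h_{\hat e}$ and $\|f\|_\ell\le\Oh(h)$.
\end{lemma}
\begin{proof}
We use only the potentials of scale $h$. An edge of $\hat G_h$ can flip one of them only if its original is steep for it. Let $E_1$ be all edges of $\hat G_h$. Let $E_{i+1}$ consist of the edges of $\hat G_h$ that flip a potential in $\Psi_i$, and the edges of $E_i$ whose originals have an end in $Y_i$. By induction, the copies of $e$ in $E_i$ have total share at most $\beta_i(e)$. So the ends of edges of $E_i$ are copies of terminals of $A_i$, and $E_{L+1}=\emptyset$.

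For a copy $\hat e$ of $\{v,w\}$, put $\chi^h_{\hat e}=\sum_{i:\hat e\in E_i}(x_{i,v}+x_{i,w})$. Then $\sum_{\hat e}\hat U_{\hat e}\chi^h_{\hat e}\le\sum_i\sum_vA_i(v)x_{i,v}$, which has expectation at most $LK^2U$.

We show by induction on $i$ that a path with no edge in $E_{i+1}$ has a flow as required, of cost at most $(2^i-1)K^2H$, which uses only the terms of $\chi^h$ from levels up to $i$. For $i=0$ the path is trivial. If the path has no edge in $E_i$, use the claim for $i-1$.

Otherwise, let $\hat v'$ be the start of its first edge in $E_i$, and let $\hat w'$ be the end of its last. These two edges are not in $E_{i+1}$, so $v',w'\notin Y_i$. The path flips no potential in $\Psi_i$, so $\hat v'$ and $\hat w'$ agree on all these bits. Hence no potential in $\Psi_i$ takes the values $0$ and $1$ on $v'$ and $w'$. Lemma~\ref{lem:mix} joins $v'$ to $w'$ by a unit flow that is bounded by $x_{i,v'}+x_{i,w'}$ and costs at most $K^2H$. The parts of the path before $\hat v'$ and after $\hat w'$ have no edge in $E_i$, so the claim for $i-1$ applies to them. Finally, $2^L\le K$.
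\end{proof}

\subsection{An Estimator in Expectation}

\begin{lemma}\label{lem:sample}
There is $\alpha_0=\Oh(1)$ such that, in $\Oh(1)$ aggregation rounds, one can w.h.p.\ sample a stored $(R,a,\kappa)$ that satisfies Definition~\ref{def:est} with $\alpha_0$, except that the bound $|f|\le\alpha_0\delta U$ is replaced by $|f|\le\delta X$. Here $X$ does not depend on $r$ or $\delta$, and $\E[X\mid\text{success}]\le\alpha_0U$.
\end{lemma}
\begin{proof}
Build the lift. For each scale $h$, apply Lemma~\ref{lem:hier} to $\hat G_h$ to get $\mathcal T_h$, thresholds and $X_h$. Let $d=\Oh(1)$ bound the number of sets of $\mathcal T_h$ containing a vertex. For $r\in\R^V$, define $\hat r_{\hat v}=\omega_{\hat v}r_v$. For each scale $h$ and each $S\in\mathcal T_h$, the matrix $R$ has a row $r\mapsto\hat r(S)$ with threshold $a_S$ and price $h$.

\emph{Boundedness.} We have $|R|^\top\kappa\le2d\Lambda\mathbf 1$. The entry of $RB$ in row $(h,S)$ and column $e$ is the sum, over the copies $\hat e=(\hat v,\hat w)$ of $e$, of $\omega_{\hat e}(\mathbf 1_S(\hat v)-\mathbf 1_S(\hat w))$. Put the terms with $\hat e\in\hat G_h$ in $M^U$ and the others in $M^\ell$. Then $|M^U|U\le a$, since $a_S$ is at least the capacity of $\partial S$ in $\hat G_h$. A copy $\hat e$ contributes to $M^\ell$ only at scales $h\le\lambda_{\hat e}$, and to at most $2d$ rows at each scale. So $|M^\ell|^\top\kappa\le8d\ell$ by \eqref{eq:stretch}.

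\emph{Routing.} Let $\mathcal E_h=\sum_{S\in\mathcal T_h}(|\hat r(S)|-\delta a_S)_+$, so that $\ex_\delta(r)=\sum_hh\mathcal E_h$. Lemma~\ref{lem:hier} gives a flow $\hat f_h$ in $\hat G_h$ with $|\hat f_h|\le\delta X_h$ that routes $\hat r-\hat r_h$, where $\|\hat r_h\|_1\le2\mathcal E_h$. Note that $\hat r_1=\hat r$.

For $h\ge2$, the flow $\hat f_h-\hat f_{h/2}$ lies in $\hat G_h$ and routes $\hat r_{h/2}-\hat r_h$. Discard its cycles and decompose the rest into paths, of total value at most $\mathcal E_h+\mathcal E_{h/2}$. Replace each path by its flow from Lemma~\ref{lem:short}, and let $f$ be the sum over all paths and scales. Then $r-Bf$ is the projection of $\hat r_\Lambda$ to $V$. Hence
\[\|f\|_\ell+\Lambda\|r-Bf\|_1\le\sum_{h\ge2}\Oh(h)(\mathcal E_h+\mathcal E_{h/2})+2\Lambda\mathcal E_\Lambda\le\Oh(\ex_\delta(r)).\]
Also $|f|\le\delta X$, where $X=\sum_{h\ge2}\sum_{\hat e}(X_h+X_{h/2})_{\hat e}\,\chi^h_{\hat e}$. Given the whole construction of the lift, $\E X_h\le\Oh(\hat U)$ on $\hat G_h$. So $\E X\le\Oh(U)$ by Lemma~\ref{lem:short}. Conditioning on success at most doubles this.
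\end{proof}

\subsection{From Expectation to All Demands}

We cannot take a union bound over all demands. Instead we take one over the rows of an estimator that merely exists, extending an argument used for congestion approximators in \cite{She,GKK}.

\begin{lemma}\label{lem:ghost}
Stacking the rows of $J=O(\log N)$ independent samples from Lemma~\ref{lem:sample} gives, w.h.p., a $2J\alpha_0^3$-estimator for penalty $\Lambda$.
\end{lemma}
\begin{proof}
Condition every sample on success. The mean of $X$ lies in the convex hull of its values. By Carath\'eodory's theorem, there are at most $|E|+1$ successful outcomes $X^{(i)}$ and convex weights $q_i>0$ with $\sum_iq_iX^{(i)}\le\alpha_0U$. Stack the rows of these outcomes, multiplying the prices of the $i$th by $q_i$. Averaging the flows of the outcomes shows that the result $(R_*,a_*,\kappa_*)$ is an $\alpha_0$-estimator. We never compute it, and it does not depend on our $J$ samples.

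Let $X^1,\dots,X^J$ belong to our samples. Call sample $k$ \emph{good} for row $j$ of $R_*$ if $(|M_*^U|X^k)_j\le2\alpha_0a_{*j}$. By Markov's inequality this has probability at least $\frac12$. So w.h.p.\ each of the $N^{O(1)}$ rows has a good sample.

Now fix any $r$ and $\delta$. Sample $k$ gives $r=Bf^k+r^k$ with $|f^k|\le\delta X^k$ and $\|f^k\|_\ell+\Lambda\|r^k\|_1\le\alpha_0\ex^k_\delta(r)$. If $k$ is good for $j$, then
\[|(R_*r)_j|\le2\alpha_0\delta a_{*j}+(|M^\ell_*||f^k|)_j+(|R_*||r^k|)_j.\]
By the boundedness of $R_*$, its excess at $2\alpha_0\delta$ is therefore at most
\[\alpha_0\sum_k\big(\|f^k\|_\ell+\Lambda\|r^k\|_1\big)\le\alpha_0^2\,\ex_\delta(r),\]
where $\ex_\delta=\sum_k\ex^k_\delta$ is the excess of our stack. The routing property of $R_*$ now gives a flow with $|f|\le2\alpha_0^2\delta U$ and $\|f\|_\ell+\Lambda\|r-Bf\|_1\le\alpha_0^3\ex_\delta(r)$. The stack satisfies boundedness with $J\alpha_0$.
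\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:est} and~\ref{thm:main}]
Put $\alpha=2J\alpha_0^3$. This is not circular, since $\alpha_0$ does not depend on the quality of the earlier estimators. Apply Lemma~\ref{lem:ghost} for $\Lambda=2,4,8,\dots$ in turn. A product with a stored estimator uses only its own lifts and hierarchies, so each of the $O(\log N)$ stages takes $\Oh(1)$ aggregation rounds. This proves Theorem~\ref{thm:est}. Theorem~\ref{thm:main} follows from Lemma~\ref{lem:solver}, using the estimator for the largest power of two not exceeding $\Lambda$, and from Theorem~\ref{thm:sim}.
\end{proof}

\section{Application: Minimum-Cost Flow}\label{sec:mincost}

In this section and the next two, we apply Theorem~\ref{thm:main} with $N$ replaced by a fixed power of $N$.

\begin{theorem}\label{thm:mincost}
Let $b\ne0$ be an integral demand that can be routed within the capacities, at minimum cost $\OPT$. Within the round bounds of Theorem~\ref{thm:main}, one can w.h.p.\ compute a flow $f$ with $Bf=b$, $|f|\le(1+\eps)U$ and $\|f\|_\ell\le(1+\eps)\OPT$.
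\end{theorem}
\begin{proof}
Let $\gamma=\eps/10$. Compute a $\gamma$-fair triple for capacities $U/(1-\gamma)$, with all penalties $\Lambda=N^8$ and with $\tau=N^{-10}$. Let $f^*$ be an optimal flow, and note that $1\le\OPT\le N^3$. On every edge,
\[\nabla\pi_e(f_e-f^*_e)\ge(1-\gamma)\ell_e|f_e|-(1+\gamma)\ell_e|f^*_e|.\]
If $|\nabla\pi_e|\le(1+\gamma)\ell_e$, this follows from the downhill condition. Otherwise it follows from saturation, which gives $|f_e|\ge U_e\ge|f^*_e|$. Summing over edges and adding the penalty condition gives
\[(1-\gamma)(\|f\|_\ell+\Lambda\|s\|_1)-(1+\gamma)\OPT\le\ip{\pi,Bf+s-b}\le2\Lambda\tau.\]
Hence $\|b-Bf\|_1=O(N^{-5})$. Routing this remainder on a spanning tree adds $O(N^{-5})$ to each edge and $O(N^{-3})$ to the cost.
\end{proof}

To see that the bounds are almost optimal, take any subgraph of the network. Give its edges length $1$ and all other edges length $3n^2$, and give every edge capacity $n$. Let one node send a unit to each other node. The cost of our flow is below $2n^2$ if the subgraph is connected and spanning, and is at least $3n^2$ otherwise. Deciding this takes $\tilde\Omega(\sqrt n+D)$ rounds in the worst case \cite{DHK}, and $\tilde\Omega(\SQ(G))$ rounds on every network, even a known one \cite{HWZ}. So these lower bounds hold for any algorithm that lets all nodes learn the cost.

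\section{Application: Length-Constrained Flows and Moving Cuts}\label{sec:lc}

Let $S,T\subseteq V$ be disjoint. An \emph{$h$-length moving cut} is a vector $w\ge0$ that gives weight at least $1$ to every $S$-$T$ path of length at most $h$. By weak duality, no flow on such paths has value above $\|w\|_U$ \cite{HHS}.

\begin{theorem}\label{thm:lc}
Let $h\ge1$ and $1-1/\beta>\eps$, with $\beta>1$. Within the round bounds of Theorem~\ref{thm:main}, one can w.h.p.\ compute an $h$-length moving cut $w$ and an acyclic flow $f$ with $|f|\le U$ such that:
\begin{enumerate}
\item every directed path of $f$ has length at most $\beta h$;
\item $\sum_{v\notin S\cup T}|(Bf)_v|\le3\tau$;
\item the net flow out of $S$ is at least $(1-1/\beta-\eps)\|w\|_U-3\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\gamma=\eps/20$ and $\Lambda=\frac{1-\gamma}{1+\gamma}\cdot\frac{\beta h}2$. By scaling the lengths and $h$, assume that $\Lambda\ge1$. Use penalty $\Lambda$ on $S\cup T$ and $2\Lambda$ elsewhere. Let $b_v$ be $1+2\sum_{e\ni v}U_e$ on $S$, the negative of this on $T$, and $0$ elsewhere. Compute a $\gamma$-fair triple. Every vertex of $S\cup T$ has unmet demand, so with $\Lambda'=(1-\gamma)\Lambda$ we have $\pi\ge\Lambda'$ on $S$ and $\pi\le-\Lambda'$ on $T$.

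The set $Z=\{|\pi|>(1+\gamma)\Lambda\}$ avoids $S\cup T$, and $s=0$ outside $Z\cup S\cup T$. Decompose $f$ into paths. A path that meets the positive part of $Z$ starts there, and $s\ge0$ there, so it is supplied by the error $b-Bf-s$. The negative part is symmetric. Thus the paths meeting $Z$ have total value at most $\tau$. Remove all flow from the edges that touch $Z$. Claims 1 and 2 now hold, and no saturated edge has changed.

Let $\bar\pi$ be $\pi$ truncated to $[-\Lambda',\Lambda']$. Put $\Gamma=2\Lambda'-(1+\gamma)h>0$ and $w_e=(|\nabla\bar\pi_e|-(1+\gamma)\ell_e)_+/\Gamma$. Since $\bar\pi$ drops by $2\Lambda'$ from $S$ to $T$, this is an $h$-length moving cut. Edges with $w_e>0$ are saturated, so
\[(1-\gamma)\Gamma\|w\|_U\le\ip{f,\nabla\bar\pi}=\ip{Bf,\bar\pi+\Lambda'\mathbf 1}\le2\Lambda'\big((Bf)(S)+3\tau\big).\]
Finally, $\Gamma/2\Lambda'\ge1-1/\beta-5\gamma$. Output $f/(1+\gamma)$.
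\end{proof}

\section{Application: High-Accuracy $p$-Norm Flows}\label{sec:pnorm}

We combine fair flows with iterative refinement \cite{AKPS}, applied to the dual problem. Constants in this section depend on $p$.

\begin{theorem}\label{thm:pnorm}
Fix $1<p<\infty$. Given weights $w_e\in[1,N]$ and an integral demand $b\neq0$ with $b(V)=0$, in $\Oh(1)$ aggregation rounds one can w.h.p.\ compute a flow routing $b$ that minimizes $\sum_ew_e|f_e|^p$ to within a factor $1+1/N$.
\end{theorem}
\begin{proof}
Let $q=p/(p-1)$ and $v_e=w_e^{1-q}$. The minimum of $\sum_ew_e|f_e|^p/p$ is at least $N^{-O(1)}$, and it equals the maximum of $\mathcal D(\phi)=\ip{b,\phi}-\sum_ev_e|\nabla\phi_e|^q/q$. We start from $\phi=0$ and keep $\mathcal D(\phi)\ge-1$, which implies $|\nabla\phi|\le N^{O(1)}$. Put
\[f^\phi_e=v_e\sgn(\nabla\phi_e)|\nabla\phi_e|^{q-1},\qquad r=b-Bf^\phi,\qquad m_e(t)=v_e(|\nabla\phi_e|+t)^{q-2}t.\]
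The logarithmic derivative $t\,m_e'(t)/m_e(t)$ lies between $a=\min(1,q-1)$ and $\max(1,q-1)$. The standard estimate for the remainder of $|x|^q$ gives
\begin{equation}\label{eq:refine}
\mathcal D(\phi+\Delta)-\mathcal D(\phi)=\ip{r,\Delta}-\sum_e\Theta\big(|\nabla\Delta_e|\,m_e(|\nabla\Delta_e|)\big).
\end{equation}

Replace each edge $e$ by parallel edges of length $2^j$ and capacity $m_e(2^j)$, for $|j|\le J=\Theta(\log N)$. After rescaling, Theorem~\ref{thm:main} gives a $0.1$-fair triple $(x,\Delta,s)$ for the demand $r$ with all penalties $\Lambda=2^J/8$. Let $t_e=|\nabla\Delta_e|\le2^J$, and let $x_e$ be the total flow on the copies of $e$. Only copies with $2^j\le t_e/0.9$ carry flow, so $|x_e|=O(m_e(t_e))$. If $t_e\ge4\cdot2^{-J}$, a copy with $t_e/4<2^j\le t_e/2$ is saturated, so $|x_e|=\Omega(m_e(t_e))$.

Let $\mathcal E=\sum_et_em_e(t_e)+\Lambda\|s\|_1$. The following estimates hold up to an additive $N^{-C}$, where $C$ can be made as large as we like by the choice of $J$ and $\tau$. First, $\ip{r,\Delta}=\ip{x,\nabla\Delta}+\ip{s,\Delta}=\Omega(\mathcal E)$. So by \eqref{eq:refine}, the step $\eta\Delta$ gains $\Omega(\eta\mathcal E)-O(\eta^{1+a}\mathcal E)=\Omega(\mathcal E)$ for a small constant $\eta$.

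Second, some optimal step $\Delta^*$ has $|\Delta^*|\le N^{O(1)}\le\Lambda$. Let $t^*_e=|\nabla\Delta^*_e|$. Then $\Delta^*$ gains at most
\[\Lambda\|s\|_1+\sum_et_e^*\big(O(m_e(t_e))-\Omega(m_e(t^*_e))\big).\]
A term of the sum is positive only if $t_e^*=O(t_e)$, so this is $O(\mathcal E)$. Thus each step closes a constant fraction of the gap to the optimum, and after $O(\log N)$ steps the gap is $O(N^{-C})$.

Applying \eqref{eq:refine} to a step in one coordinate now shows that $|r|\le N^{O(1)-Ca/(1+a)}$. Also, $\sum_ew_e|f^\phi_e|^p/p=\mathcal D(\phi)-\ip{r,\phi}$. For large $C$, adding to $f^\phi$ a routing of $r$ on a spanning tree gives the required flow.
\end{proof}

\section{Conclusion and Future Work}

We showed that an undirected network can optimize for bandwidth and latency together in almost the time needed to verify that a subgraph is connected. Several questions remain.
\begin{enumerate}
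\item Our overhead is $2^{O(\log^{4/5}n)}$ and our algorithm is randomized. Can the overhead be made polylogarithmic, or the algorithm deterministic?
\item Theorem~\ref{thm:lc} needs length slack about $1/\eps$ to reach a $1-\eps$ fraction of the optimum. Can slack $1+\eps$ be achieved in the same number of rounds?
\item Do the same bounds hold for capacities on vertices, as they do in the parallel setting \cite{HJL}?
\end{enumerate}

\end{document}
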